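\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage[T1]{fontenc}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}

\title{Exact correlation between genuine multipartite entanglement and oscillation damping of localized neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statistical correlation previously reported between neutrino mode entanglement and oscillation damping is replaced by an exact relation, valid for genuine multipartite entanglement, any number of neutrinos and any wave packet shape.
It follows from a Wootters-type variational formula for the generalized geometric measure of every mixed one-particle state.
For Gaussian packets, the genuine entanglement of three or more mass modes vanishes at a finite distance that does not depend on the mixing parameters.
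For hierarchical spectra this distance obeys a Lambert-function law, uniformly in the number of neutrinos.
With the measured mixing angles and any CP phase, the flavor modes of muon and tau neutrinos also become biseparable, contrary to a recent conclusion, while those of electron neutrinos stay genuinely entangled at large distances.
\end{abstract}

\maketitle

\paragraph{Introduction.}

Flavor oscillations require the wave packets of different mass eigenstates to overlap at the detector.
Since the packets travel at different speeds, the oscillations fade over a coherence length fixed by the localization of the source \cite{Giunti}.
If each mass eigenstate is regarded as a {\em qubit} mode, the same separation degrades the entanglement of a composite system \cite{Blasone08}.

Bittencourt, Villas Boas and Bernardini \cite{BVB} compared the two effects for three flavors.
They averaged bipartite entanglement quantifiers and related them to the survival probability through an {\em ad hoc} statistical parameter, finding a maximal correlation at particular packet widths.
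The purpose of this Letter is to obtain an exact relation that holds at every width and concerns the entanglement shared by all the modes, and to extract a sharp decoherence scale from it.

The obstacle is that the propagating state is mixed.
Genuine tripartite entanglement has been computed for pure neutrino states \cite{Li}, while wave packet studies have relied on bipartite quantifiers \cite{Blasone08,BVB,Blasone15} or on discord \cite{BBDM}.
Residual quantifiers were recently evaluated in vacuum \cite{BPR} and in matter \cite{KJY}, with the conclusion that genuine entanglement among flavor modes outlives decoherence.
Such quantifiers, however, can be positive on biseparable mixtures.
A faithful one, the genuine multiparticle negativity, has been computed numerically for solar neutrinos \cite{RKN}.

Related questions have been studied in quantum information.
Multipartite entanglement is connected to multilevel coherence \cite{Regula,Ringbauer}, and the latter to the task of excluding one of $N$ pure states \cite{JRS}, which is a semidefinite program \cite{BJOP}.
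Explicit criteria for perfect exclusion are known for three states \cite{CFS,Ringbauer}, for qubit states \cite{HK} and for circulant Gram matrices \cite{JRS}, and the minimum error is known for group-generated ensembles \cite{Diebra}.
The formula derived here, Eq.~(\ref{main}), extends the eigenvalue expressions of Refs.~\cite{JRS,Diebra} to every $N$ with no symmetry assumption.
This generality is needed for neutrinos, whose masses and mixing weights have no such symmetry.

\paragraph{Wave packets and damped flavor oscillations.}

Consider $N$ mass eigenstates and a neutrino created as $\ket{\nu_\alpha}=\sum_k U_{\alpha k}\ket{k}$.
The weights $w_k=|U_{\alpha k}|^2$ are assumed to be nonzero, since an empty mode can be discarded.
Each eigenstate carries a packet $\psi_k(x,t)$, and averaging over the unobserved detection time gives \cite{Blasone08,BVB}
\begin{equation}
\rho_\alpha(x)=\sum_{k,j=1}^N U_{\alpha k}U^*_{\alpha j}\,f_{kj}(x)\,\ket{k}\bra{j},
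\qquad
f_{kj}(x)=\int\! dt\;\psi_k(x,t)\,\psi_j^*(x,t),
\label{rho}
\end{equation}
with the normalization $f_{kk}=1$.
The survival probability is
\begin{equation}
P_{\alpha\to\alpha}(x)=\overline{P}_\alpha+2\sum_{k<j}w_kw_j\,\mathrm{Re}\,f_{kj}(x),
\qquad
\overline{P}_\alpha=\sum_k w_k^2 ,
\label{surv}
\end{equation}
so that $|f_{kj}|$ is the damping factor of the $kj$ oscillation.
For relativistic Gaussian packets of energy $E$ and momentum width $\sigma_p$ in vacuum, the standard expression, adopted here as in Ref.~\cite{BVB}, is
\begin{equation}
f_{kj}(x)=\exp\left[-i\frac{\Delta m^2_{kj}}{2E}x-\frac{x^2}{L_{kj}^2}\right],
\qquad
L_{kj}=\frac{2\sqrt2\,E^2}{\sigma_p|\Delta m^2_{kj}|},
\label{gauss}
\end{equation}
with $\Delta m^2_{kj}=m_k^2-m_j^2$.

\paragraph{Mass modes and a quantifier of genuine entanglement.}

Identify $\ket{k}$ with the $N$-{\em qubit} state in which only mode $k$ is occupied.
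The concurrence of two modes is then $C_{kj}=2\sqrt{w_kw_j}\,|f_{kj}|$ \cite{BVB}.
For the packets (\ref{gauss}) it never vanishes, so it does not single out any distance.

A state is {\em biseparable} if it is a mixture of pure states each of which factorizes across some bipartition.
Otherwise it is {\em genuinely entangled}.
The generalized geometric measure $G$ \cite{WG,Sen} of a pure state is one minus the largest squared Schmidt coefficient found among all bipartitions.
For a mixed state, $G$ is the smallest average over pure state decompositions, as for the entanglement of formation.
It vanishes exactly on the biseparable states.

For a one-particle state $\sum_k a_k\ket{k}$, the squared Schmidt coefficients across a cut are the occupation probabilities of its two sides.
Hence $G=\min_k|a_k|^2$.
Every decomposition of a one-particle density matrix $\rho$ consists of such vectors, because they must lie in its range.
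With $\Pi_k=\ket{k}\bra{k}$, it follows that
\begin{equation}
G[\rho]=\min\Big\{\sum_k\Tr[\Pi_kR_k]\;:\;R_k\ge0,\ \sum_kR_k=\rho\Big\},
\label{primal}
\end{equation}
where all matrices are $N\times N$.
Indeed, given a decomposition, one collects into $R_k$ the vectors whose smallest component is the $k$th, which reproduces the average of $G$.
Conversely, diagonalizing each $R_k$ gives a decomposition whose average is at most the sum in (\ref{primal}).
The dual of this semidefinite program is
\begin{equation}
G[\rho]=\sup\big\{\Tr[\rho Y]\;:\;Y=Y^\dagger,\ Y\le\Pi_k\ \mbox{for all }k\big\}.
\label{dual}
\end{equation}
There is no duality gap, since $Y=-I$ is strictly feasible.

Equation~(\ref{primal}) has a direct meaning in terms of localization.
Let $V$ map $\ket{k}$ to the function $U_{\alpha k}\psi_k(x,\cdot)$, so that $V^\dagger V=\rho_\alpha^T$.
The admissible families in (\ref{primal}) are exactly $R_k^T=V^\dagger M_kV$, with $\{M_k\}$ a generalized measurement on the packets.
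Their cost is $\sum_kw_k\bra{\psi_k}M_k\ket{\psi_k}$.
Thus $G$ is the least probability of error in naming, from the packet alone, one mass that the neutrino does {\em not} have.
The zero-error case of this correspondence is the Gram matrix criterion of Ref.~\cite{JRS}.

\paragraph{Exact correlation between genuine entanglement and damping.}

For a positive semidefinite matrix $M$, let $\lambda_1\ge\dots\ge\lambda_N$ be the square roots of its eigenvalues, and set
\begin{equation}
\Lambda(M)=\lambda_1-\lambda_2-\dots-\lambda_N,\qquad \Lambda_+(M)=\max\{0,\Lambda(M)\}.
\end{equation}
This is the combination that appears in Wootters' concurrence \cite{Wootters}.
The central result is that {\em every one-particle state of $N\ge2$ modes satisfies}
\begin{equation}
G[\rho]=\min_D\ \big[\Lambda_+(D\rho D)\big]^2 ,
\label{main}
\end{equation}
{\em where $D$ runs over the nonnegative diagonal matrices with $\Tr D^2=1$.}

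To prove that $G$ does not exceed the right-hand side, take any $Y$ allowed in (\ref{dual}).
If $Y\le0$, then $\Tr[\rho Y]\le0$.
Otherwise $Y\le\Pi_k$ implies that $Y$ has exactly one positive eigenvalue, with eigenvector $y$.
Suppose that $Yv=0$.
The vector $z=v_ky-y_kv$ has $z_k=0$, so $0\ge z^\dagger Yz=|v_k|^2\,y^\dagger Yy$.
Hence $v_k=0$ for every $k$, and $Y$ is invertible.
Its inverse $K$ has one positive and $N-1$ negative eigenvalues.
Since $\det(-Y)<0$, the relation
\begin{equation}
0\le\det(\Pi_k-Y)=\det(-Y)\,(1-K_{kk})
\end{equation}
gives $K_{kk}\ge1$.

Now fix an invertible $D$.
By the law of inertia, $DKD$ has eigenvalues $\kappa_1,-\kappa_2,\dots,-\kappa_N$, with $\kappa_1>0$ and $\kappa_2\ge\dots\ge\kappa_N>0$.
Its trace is $\tau=\kappa_1-\sum_{j\ge2}\kappa_j\ge1$.
The trace of a product of two Hermitian matrices is at most the scalar product of their ordered spectra, so
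\begin{equation}
\Tr[\rho Y]=\Tr\big[(D\rho D)(DKD)^{-1}\big]\le\frac{\lambda_1^2}{\kappa_1}-\sum_{j\ge2}\frac{\lambda_j^2}{\kappa_j},
\end{equation}
where the $\lambda_j$ refer to $D\rho D$.
The Cauchy--Schwarz inequality, with $\kappa_1=\tau+\sum_{j\ge2}\kappa_j$, gives
\begin{equation}
\lambda_1^2\le\Big(\Lambda_++\sum_{j\ge2}\lambda_j\Big)^2\le\kappa_1\Big(\frac{\Lambda_+^2}{\tau}+\sum_{j\ge2}\frac{\lambda_j^2}{\kappa_j}\Big).
\end{equation}
Therefore $\Tr[\rho Y]\le\Lambda_+^2/\tau\le\Lambda_+^2$.
By (\ref{dual}), $G[\rho]\le[\Lambda_+(D\rho D)]^2$, and this extends to singular $D$ by continuity.

For the opposite inequality, assume first that $\rho$ is invertible, with smallest eigenvalue $\rho_{\min}$.
Let $D$ minimize $\Lambda(D\rho D)$, and call the minimum $\ell$.
Only $\ell>0$ needs to be considered.

The minimizer is invertible.
Otherwise it has $n<N$ nonzero entries, and one can replace a zero entry by a small $\eta>0$.
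The spectrum of $D\rho D$ is that of $\rho^{1/2}D^2\rho^{1/2}$, which grows by a positive term of order $\eta^2$.
Thus no $\lambda_j$ decreases, and $\lambda_1$ grows by $O(\eta^2)$.
Meanwhile $\lambda_{n+1}$ rises from zero to at least $\eta\sqrt{\rho_{\min}}$.
So $\Lambda$ drops at first order in $\eta$ while $\Tr D^2$ changes at second order, which contradicts minimality.

Put $M=D\rho D$.
Its largest eigenvalue is simple because $\ell>0$.
Let $g(s)=\sqrt s$ near that eigenvalue and $g(s)=-\sqrt s$ near the others, and define the signed square root $S=g(M)$.
Then $S^2=M$ and $\Tr S=\ell$, and $\Lambda=\Tr\,g$ in a neighborhood of $M$.
Under the rescaling of one entry, $D_k\to e^{\theta}D_k$,
\begin{equation}
\frac{d\Lambda}{d\theta}\Big|_{\theta=0}=\Tr\big[g'(M)(\Pi_kM+M\Pi_k)\big]=S_{kk},
\end{equation}
since $2s\,g'(s)=g(s)$.
Stationarity of $\Lambda/\sqrt{\Tr D^2}$ then requires $S_{kk}=\ell D_k^2$.
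Consequently
\begin{equation}
K=\ell^{-1}D^{-1}SD^{-1}
\label{K}
\end{equation}
is invertible, has unit diagonal, and has exactly one positive eigenvalue.

For any $v$, the vector $v'=v-(Kv)_k\ket{k}$ satisfies $\bra{k}Kv'=0$.
Since $K_{kk}=1$ and $K$ cannot be positive on a two-dimensional subspace, $v'^\dagger Kv'\le0$.
This reads $v^\dagger Kv\le|(Kv)_k|^2$, that is, $K\le K\Pi_kK$, or $K^{-1}\le\Pi_k$.
So $Y=K^{-1}$ is allowed in (\ref{dual}), and
\begin{equation}
G[\rho]\ge\Tr[\rho K^{-1}]=\ell\,\Tr[MS^{-1}]=\ell^2 .
\end{equation}

Finally, let $\rho$ be singular.
The argument above does not use the normalization of $\rho$ if $G$ is defined by (\ref{primal}).
Adding $\eta\,\Pi_{k+1}$ to each $R_k$, with cyclic indices, costs nothing, so $G[\rho]\ge G[\rho+\eta I]$.
The right-hand side of (\ref{main}) is continuous in $\rho$, and the limit $\eta\to0$ completes the proof.

For invertible, genuinely entangled $\rho$, the proof also supplies an entanglement witness, $-K^{-1}$, and an optimal decomposition into the $N$ vectors $\ell D_kK\ket{k}$.
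The construction is a signed counterpart of the weighted square-root measurements of state discrimination \cite{Belavkin,Mochon}.
Since any ensemble of pure states can take the place of the packets, Eq.~(\ref{main}) also gives its minimum exclusion error, with $\rho$ the Gram matrix weighted by the prior probabilities.

Substituting (\ref{rho}) into (\ref{main}), with $d_k\propto D_k\sqrt{w_k}$, yields the relation between entanglement and damping,
\begin{equation}
G[\rho_\alpha(x)]=\min_{d}\ \frac{\big[\Lambda_+\big(d\,f(x)\,d\big)\big]^2}{\sum_kd_k^2/w_k},
\label{corr}
\end{equation}
where $d$ runs over the nonzero nonnegative diagonal matrices.
It holds for any packet shape and width.
For the packets (\ref{gauss}), a diagonal unitary removes the phases, and $f$ can be replaced by the matrix $F=(|f_{kj}|)$ of the damping factors in (\ref{surv}).
The mixing parameters enter only through the denominator.
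Hence {\em the mass modes are biseparable if and only if $\Lambda(d\,f\,d)\le0$ for some such $d$}, a condition on the packets alone.

For $N=2$, Eq.~(\ref{corr}) reduces to the known value $G=(1-\sqrt{1-C_{12}^2})/2$ \cite{WG}, whose binary entropy is the entanglement of formation.
For $N=3$, the zero set of $G$ can also be read from a theorem of Ringbauer {\em et al.} \cite{Ringbauer}.
It states that $\rho$ is a mixture of vectors with at most two nonzero components if and only if the matrix with diagonal entries $\rho_{kk}$ and off-diagonal entries $-|\rho_{kj}|$ is positive semidefinite.
For three modes, the proper principal minors of that matrix are those of $\rho$.
Evaluating its determinant shows that biseparability is equivalent to
\begin{equation}
\det\rho\ge2\,(|J|+\mathrm{Re}\,J),\qquad J=\rho_{12}\rho_{23}\rho_{31}.
\label{three}
\end{equation}

\paragraph{Sudden death and the decoherence scale.}

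Take Gaussian packets and $N\ge3$ distinct masses.
Let $L$ be the shortest coherence length, and define
\begin{equation}
u=\frac xL,\qquad \mu_k=\frac{m_k^2-m_{\min}^2}{m_{\max}^2-m_{\min}^2},\qquad F_{kj}=e^{-u^2(\mu_k-\mu_j)^2}.
\end{equation}
For $u'>u$, $F(u')$ is the entrywise product of $F(u)$ and $F(\sqrt{u'^2-u^2})$.
Multiplying each $R_k$ in (\ref{primal}) entrywise by the latter matrix preserves positivity and the cost.
So $G$ does not increase with distance.
It is continuous and starts from $\min_kw_k>0$.
Moreover, $\Lambda(F)\to2-N<0$ as $u\to\infty$.
Therefore {\em there is a finite $u_*>0$, depending only on the $\mu_k$, such that the mass modes are genuinely entangled exactly for $x<u_*L$}.

Let $1-r$ be the largest gap between consecutive $\mu_k$.
It will now be shown that, for every $N$ and every spectrum,
\begin{equation}
r\,u\,e^{u^2}<\sqrt2\,\Big(1-\frac{ru}{2}\Big)\quad\Longrightarrow\quad u<u_* ,
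\label{alive}
\end{equation}
and that, as $r\to0$,
\begin{equation}
u_*^2=\frac12\,W\!\Big(\frac{4}{r^2}\Big)+O\big(r\ln^{3/2}(1/r)\big).
\label{lambert}
\end{equation}
Here $W$ is the Lambert function, $W(s)e^{W(s)}=s$.
The error constant depends neither on $N$ nor on the spectrum.

The matrix $F$ is the Gram matrix of the oscillator coherent states $\ket{z_k}$ with real amplitudes $z_k=\sqrt2\,u\mu_k$.
Thus $dFd=B^\dagger B$ with $B=\sum_kd_k\ket{z_k}\bra{k}$, and
\begin{equation}
\Lambda(dFd)=2\Vert B\Vert-\Vert B\Vert_1
\label{norms}
\end{equation}
in terms of the operator and trace norms.
The largest gap splits the amplitudes into two groups, $a=1,2$.
They span intervals $[\bar z_a-\epsilon_a,\bar z_a+\epsilon_a]$, with $\epsilon\equiv\epsilon_1+\epsilon_2=ru/\sqrt2$.

To prove (\ref{alive}), take $d$ invertible with $\Tr\,d^2=1$, and write $\xi_k=z_k-\bar z_a$ within group $a$.
Expanding in the number states $\ket{n;a}$ displaced to $\bar z_a$ gives
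\begin{equation}
B=\sum_{a}\sum_{n\ge0}\ket{n;a}\bra{v_{a,n}},\qquad
\ket{v_{a,n}}=\sum_{k\in a}d_k\,e^{-\xi_k^2/2}\frac{\xi_k^n}{\sqrt{n!}}\,\ket{k}.
\end{equation}
With $b_a=\Vert v_{a,0}\Vert$ and $b=\max\{b_1,b_2\}$, one has $\Vert v_{a,n}\Vert\le b_a\epsilon_a^n/\sqrt{n!}$ and $b\ge e^{-\epsilon^2/2}/\sqrt2$.
Let $Q$ project onto the two orthogonal vectors $v_{a,0}$.
Only the terms with $n\ge1$ survive in $B(I-Q)$.
Since $n!\ge2^{n-1}$, and $\epsilon<\sqrt2$ under the hypothesis of (\ref{alive}),
\begin{equation}
\Vert B(I-Q)\Vert_1\le b\sum_{n\ge1}\frac{\epsilon_1^n+\epsilon_2^n}{\sqrt{n!}}\le\frac{b\,\epsilon}{1-\epsilon/\sqrt2}.
\end{equation}

The operator $BQ$ has the two columns $y_a=Bv_{a,0}/b_a$, of norms $n_a\ge\langle0;a\vert y_a\rangle=b_a$.
Each is a positive combination of the $\ket{z_k}$, whose overlaps are all at least $e^{-u^2}$.
The norm of such a combination is at most the sum of its coefficients, so $\gamma=\langle y_1\vert y_2\rangle/(n_1n_2)\ge e^{-u^2}$.
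The two singular values of $BQ$ differ by
\begin{equation}
\Big[n_1^2+n_2^2-2n_1n_2\sqrt{1-\gamma^2}\Big]^{1/2}\ge\gamma\max\{n_1,n_2\}\ge b\,e^{-u^2}.
\end{equation}
Inserting $\Vert B\Vert\ge\Vert BQ\Vert$ and $\Vert B\Vert_1\le\Vert BQ\Vert_1+\Vert B(I-Q)\Vert_1$ into (\ref{norms}) gives
\begin{equation}
\Lambda(dFd)\ge b\,\Big[e^{-u^2}-\frac{\epsilon}{1-\epsilon/\sqrt2}\Big].
\end{equation}
The hypothesis of (\ref{alive}) makes the bracket positive.
Since $b$ is bounded below, $\Lambda$ is positive for singular $d$ as well, and (\ref{alive}) follows.

To prove (\ref{lambert}), let $u_0$ solve $ru_0e^{u_0^2}=\sqrt2$, so that $u_0^2=W(4/r^2)/2$, and put $\omega=r\ln^{3/2}(1/r)$.
Take $r$ small and $|u^2-u_0^2|\le1$.
Then $1\le u^2=O(\ln(1/r))$ and
\begin{equation}
e^{-u^2}/\epsilon=(u_0/u)\,e^{u_0^2-u^2}=O(1).
\label{ratio}
\end{equation}
The quantities $\epsilon$, $ru^2$ and $u^2e^{-u^2}$ are all $O(\omega)$.
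Here and below the constants are absolute.

Choose $d$ to vanish except at the end points of the two groups.
For $\epsilon_a>0$, write
\begin{equation}
\ket{\bar z_a\pm\epsilon_a}=\cos\phi_a\,\ket{+_a}\pm\sin\phi_a\,\ket{-_a},\qquad\cos2\phi_a=e^{-2\epsilon_a^2},
\end{equation}
with $\ket{\pm_a}$ orthonormal, and give each end point the weight $d_k^2=1/(2\cos^2\phi_a)$.
If a group has a single member, take $d_k=1$, $\phi_a=0$ and $\ket{+_a}=\ket{\bar z_a}$, and omit $\ket{-_a}$.
Then
\begin{equation}
BB^\dagger=\sum_a\Big(\ket{+_a}\bra{+_a}+h_a^2\,\ket{-_a}\bra{-_a}\Big),\qquad
h_a=\tan\phi_a=\epsilon_a\,[1+O(\epsilon^2)].
\end{equation}
Up to factors $1+O(\epsilon^2)$, $\ket{+_a}$ is the average of $\ket{z}$ over the end points of interval $a$, and $\ket{-_a}$ is the average of $\partial_z\ket{z}$ over that interval.
For $z$ and $z'$ in different intervals, $\langle z\vert z'\rangle=e^{-(z-z')^2/2}=e^{-u^2}[1+O(\omega)]$, and its first and second derivatives are $O(u^2e^{-u^2})$.
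Hence $\gamma'=\langle+_1\vert+_2\rangle=e^{-u^2}[1+O(\omega)]$, and the matrix $X$ with columns $\ket{+_1},\ket{+_2},\ket{-_1},\ket{-_2}$ obeys $X^\dagger X=I+O(\omega)$.

Weyl's inequalities give $\lambda_1^2\le1+\gamma'+h_1^2+h_2^2$ and $\lambda_2^2\ge1-\gamma'$.
The nonzero $\lambda_j$ are the singular values of $X\,\mathrm{diag}(1,1,h_1,h_2)$, so $\sum_{j\ge3}\lambda_j\ge(h_1+h_2)[1-O(\omega)]$.
Altogether,
\begin{equation}
\Lambda(dFd)\le e^{-u^2}-\epsilon+O(\epsilon\,\omega).
\end{equation}
By (\ref{ratio}), this is negative at $u^2=u_0^2+A\omega$ for a large enough absolute constant $A$ and all small $r$.
At $u^2=u_0^2-A\omega$ one has instead $rue^{u^2}/\sqrt2\le e^{-A\omega}<1-ru/2$, and (\ref{alive}) applies.
Thus $|u_*^2-u_0^2|\le A\omega$, which is (\ref{lambert}).

Since $r<1$, Eq.~(\ref{alive}) shows in particular that $u_*>0.6$, however many neutrinos are mixed.
For $N=3$, Eq.~(\ref{three}) fixes $u_*$ as the root of
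\begin{equation}
F_{12}^2+F_{13}^2+F_{23}^2+2F_{12}F_{13}F_{23}=1 .
\end{equation}
The observed normal ordering has $r=\Delta m^2_{21}/\Delta m^2_{31}\simeq0.03$, where $\Delta m^2_{21}$ is the solar splitting.
For $r=0.03$ the left-hand side is $1.0003$ at $u=1.825$ and $0.9998$ at $u=1.835$.
Genuine entanglement of the mass modes therefore ends, for all three flavors at once, at
\begin{equation}
x_*\simeq1.83\,L_{31}\simeq0.055\,L_{21}.
\end{equation}
The leading term of (\ref{lambert}) gives $1.81\,L_{31}$.
At $x_*$ the solar oscillation keeps $99.7\%$ of its amplitude, and the atmospheric ones keep about $4\%$.

\paragraph{Flavor modes in the decoherence limit.}

Equations~(\ref{main}) and (\ref{three}) also apply when the three {\em qubits} are flavor modes, with $\rho_\alpha(x)$ written in the flavor basis.
Use the standard parametrization of $U$, with $s_{kj}=\sin\theta_{kj}$ and $c_{kj}=\cos\theta_{kj}$.
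Take $s_{12}^2=0.308$ and $s_{13}^2=0.02215$ as in Ref.~\cite{BPR}, any $s_{23}^2\in[0.4,0.6]$ and any CP phase $\delta$.
Then {\em the flavor modes of $\nu_\mu$ and $\nu_\tau$ are biseparable for all $x\ge1.4\,L_{21}$, whereas $G$ tends to a positive limit for $\nu_e$}.

For the first statement, choose $D\propto I$.
In terms of the square roots of the eigenvalues of $\rho$, Heron's identity reads
\begin{equation}
2\,\Tr\rho^2-1=\Lambda(\rho)\,(\lambda_1+\lambda_2+\lambda_3)(\lambda_1+\lambda_2-\lambda_3)(\lambda_1-\lambda_2+\lambda_3).
\end{equation}
So $\Tr\rho^2\le1/2$ implies $G=0$, in agreement with the sufficient conditions of Refs.~\cite{Ringbauer,JRS}.
Since $L_{21}$ is the longest coherence length,
\begin{equation}
\Tr\rho_\alpha^2(x)\le\overline P_\alpha+(1-\overline P_\alpha)\,e^{-2x^2/L_{21}^2}.
\label{purity}
\end{equation}
For $\nu_\mu$, with $q=s_{23}^2$, one has $1/3<w_3=q\,c_{13}^2\le q$ and
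\begin{equation}
w_2-w_1=(c_{23}^2-s_{23}^2s_{13}^2)\cos2\theta_{12}-s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta .
\end{equation}
Writing $\overline P_\mu=w_3^2+(1-w_3)^2/2+(w_2-w_1)^2/2$ then gives
\begin{equation}
\overline P_\mu\le q^2+\tfrac12(1-q)^2+\tfrac12\big[0.384\,(1-q)+0.149\big]^2 .
\end{equation}
This bound is convex in $q$ and is below $0.486$ at both $q=0.4$ and $q=0.6$.
The same holds for $\nu_\tau$, with $q=c_{23}^2$.
For $x\ge1.4\,L_{21}$, Eq.~(\ref{purity}) gives $\Tr\rho_\alpha^2\le0.486+0.514\times0.02<1/2$, as claimed.

For $\nu_e$, the limiting state is, up to complex conjugation,
\begin{equation}
U\,\mathrm{diag}(w)\,U^\dagger=O_{23}\,\Gamma Z\Gamma^\dagger\,O_{23}^T,\qquad
Z=O_{13}O_{12}\,\mathrm{diag}(w)\,O_{12}^TO_{13}^T,
\end{equation}
where the $O_{kj}$ are the real rotations by $\theta_{kj}$ and $\Gamma=\mathrm{diag}(1,1,e^{i\delta})$.
To the digits shown, $w=(0.6767,\,0.3012,\,0.02215)$ and
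\begin{equation}
Z_{12}=-0.1714,\quad Z_{13}=-0.0793,\quad Z_{23}=0.0258,\quad Z_{22}-Z_{33}=0.3827 .
\end{equation}
With $\zeta=\cos2\theta_{23}\cos\delta+i\sin\delta$, the product of coherences in (\ref{three}) is
\begin{equation}
J=\big[c_{23}s_{23}(Z_{12}^2-Z_{13}^2)-Z_{12}Z_{13}\,\zeta\big]\,\big[c_{23}s_{23}(Z_{22}-Z_{33})-Z_{23}\,\zeta^*\big].
\end{equation}
Since $c_{23}s_{23}>0.489$ and $|\mathrm{Re}\,\zeta|\le0.2$, the real parts of the two brackets exceed $0.0085$ and $0.18$.
Their imaginary parts add $Z_{12}Z_{13}Z_{23}\sin^2\delta\ge0$ to $\mathrm{Re}\,J$.
Hence $4\,\mathrm{Re}\,J>0.006$, whereas $\det\rho=w_1w_2w_3<0.0046$.
Condition (\ref{three}) fails, so the limit of $G$ is positive.
This extends to all $\delta$, and to the stated range of $\theta_{23}$, the numerical finding of Ref.~\cite{RKN} at the best-fit point.

The persistence of genuine entanglement inferred for all flavors in Ref.~\cite{BPR} thus holds only for $\nu_e$.
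The residual negativity used there cannot detect the difference.
The squared negativity between mode $k$ and the rest is $\sum_{j\ne k}|\rho_{kj}|^2$ \cite{RKN}, while the negativity of a pair $kj$ is $(\sqrt{\rho_{ll}^2+4|\rho_{kj}|^2}-\rho_{ll})/2$, with $l$ the third mode \cite{BPR}.
The averaged residual is therefore positive whenever all modes are populated and some coherence is nonzero, even if the state is biseparable.

\paragraph{Conclusions.}

The genuine multipartite entanglement of neutrino mass modes is an exact function, Eq.~(\ref{corr}), of the weights and overlaps that build the damped survival probability.
The relation requires no special value of $\sigma_p/E$, and it reduces the search over all pure state decompositions to a minimization over $N-1$ real numbers.
For Gaussian packets it defines a sharp decoherence scale, common to all flavors.
When one gap dominates the mass spectrum, that scale is given by Eq.~(\ref{lambert}) for any number of neutrinos.
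In the flavor basis, with the measured mixing angles, genuine tripartite entanglement survives the separation of the packets in vacuum only for neutrinos created with electron flavor.

\end{document}
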